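\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Maps}{\operatorname{Maps}}
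\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Grp}{\operatorname{Grp}}
\newcommand{\Bund}[1]{\mathrm{s}#1\mathrm{Bund}}
\newcommand{\uBund}[1]{\underline{\mathrm{s}#1\mathrm{Bund}}}
\newcommand{\dq}{/\!/}

\title{Strictly principal presentations of\\ principal $\infty$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolaus, Schreiber and Stevenson presented principal $\infty$-bundles over a site with enough points by simplicial bundles whose shear map is a weak equivalence. We show that the shear map can be taken to be an isomorphism, and that this works in every $\infty$-topos.

Every $\infty$-group has a strict model $G$ such that, over every base $X$, the simplicial groupoid of strictly principal $G$-bundles has the homotopy type of the cocycle $\infty$-groupoid $\bH(X,\bB G)$. In particular nonabelian cohomology classes are isomorphism classes of ordinary torsors. We characterize these models by a lifting property and construct them functorially.

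Over an ordinary site the model of an $n$-truncated group can be chosen with Moore complex of length $n$. It also follows that every $\infty$-group receives a homomorphism from an ordinary sheaf of groups that induces a bijection on $H^1(X,-)$ for all sheaves $X$.
\end{abstract}

\tableofcontents

\section{Overview}

For an $\infty$-group $G$ in an $\infty$-topos $\bH$, the $G$-principal $\infty$-bundles over an object $X$ form an $\infty$-groupoid equivalent to $\bH(X,\bB G)$ \cite[Theorem 3.19]{NSSa}. Its set of components is the nonabelian cohomology $H^1(X,G)$.

The main theorem of \cite[Section 3.7.2]{NSSb} realizes this $\infty$-groupoid in ordinary sheaf theory. There $\bH$ is the hypercomplete $\infty$-topos over a site with enough points, $G$ is a simplicial sheaf of groups, and $X$ is locally fibrant. The theorem identifies $\bH(X,\bB G)$ with the nerve of the category of \emph{weakly principal} bundles: local fibrations $P\to X$ with a $G$-action for which the shear map $P\times G\to P\times_XP$ is a local weak equivalence.

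Call a bundle \emph{strictly principal} if it is a torsor in the usual sense, so that the shear map is an isomorphism. For a given $G$ there may be too few of these, and non-isomorphic ones may become equivalent (Example \ref{ex:fail}). We show that both defects come from the choice of the group that models the $\infty$-group. One choice removes them for all bases at once. Our results are as follows.

\begin{enumerate}
\item Every $\infty$-topos $\bH$ is presented by a model structure on an ordinary topos $\cM$ of strict sheaves, in which fibrations that present effective epimorphisms are epimorphisms (Proposition \ref{prop:model}). Over an ordinary site, $\cM$ is the category of simplicial sheaves.

\item Call a group in $\cM$ \emph{saturated} if its strictly principal bundles, and the isomorphisms between them, extend along acyclic cofibrations. Every group $G$ in $\cM$ embeds functorially, by a weak equivalence, into a saturated group $\widehat G$. The saturated groups present the $\infty$-category of all $\infty$-groups in $\bH$ (Theorem \ref{thm:exist}).

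\item For saturated $G$ and \emph{every} $X\in\cM$, the simplicial groupoid of strictly principal $G$-bundles over $X$ has classifying space
\[
|\uBund{G}(X)|\simeq\bH(X,\bB G).
\]
Hence $H^1(X,G)$ is the set of isomorphism classes of such bundles. Together with a fibrancy condition on restriction maps, this property characterizes saturated groups (Theorem \ref{thm:class}).

\item Over an ordinary site, an $n$-truncated $\infty$-group has a saturated model with Moore complex in degrees $\le n$ (Theorem \ref{thm:trunc}). Moreover, for every $\infty$-group $G$ there is an ordinary sheaf of groups $\Gamma$ and a homomorphism $\Gamma\to G$ with
\[
H^1(X,\Gamma)\xrightarrow{\ \cong\ }H^1(X,G)
\]
for all sheaves $X$ (Corollary \ref{cor:gamma}).
\end{enumerate}

Statements 2 and 3 together are the main result. They replace weak principality by strict principality, and they assume nothing about points, hypercompleteness, a terminal object of the site, or fibrancy of the base. The site may be a simplicial category. The price is the passage from $G$ to $\widehat G$, which is transfinite and not explicit. Section \ref{sec:models} shows that some such passage is unavoidable, and that $\Gamma$ cannot in general be a finite-dimensional Lie group.

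\medskip

We now describe the earlier work on which this builds. For simplicial sets, strictly principal bundles suffice for every simplicial group; this goes back to Barratt, Gugenheim and Moore \cite{BGM}. For sheaves, the difficulty is usually met by weakening the notion of torsor, as in the work of Breen \cite{Breen}, Joyal and Tierney \cite{JT93}, Jardine and Luo \cite{JL}, and \cite{NSSb}. See \cite{Jardine,Bunk} for later accounts.

Statement 4 has precedents for special coefficients. For abelian coefficients it is dimension shifting along an injective resolution. Over paracompact spaces, the projective unitary group classifies $U(1)$-gerbes \cite{DD}. More generally, the geometric realization of a well-behaved topological $2$-group or simplicial group serves the same purpose, by results of Baez and Stevenson \cite{BS,Stevenson}.

The closest work in method is that of Joyal and Tierney \cite{JT91,JT93,JT96}. They study groupoid objects in (simplicial) sheaves and improve a groupoid within its weak equivalence class to obtain a classifying space for its torsors. From them we take the use of groupoid objects, the strong stack completion, and the idea of making the source-target map a fibration. As we recall it, \cite{JT93} already classifies torsors under suitably completed (``amenable'') simplicial groupoids. We were unable to consult that text, and we claim no priority for such a classification on connected components over a hypercomplete ordinary site. Our universal bundles are modelled on the universes of homotopy type theory, as constructed by Shulman \cite{Shulman}.

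What we add is a structure \emph{group} rather than a groupoid, the whole homotopy type of cocycles together with a necessary and sufficient criterion, the case of an arbitrary $\infty$-topos, and statement 4.

\section{Presentations of $\infty$-toposes}

A torsor is trivial locally for the topology of the $1$-topos in which it lives. We therefore need a presentation of $\bH$ whose underlying $1$-topos sees all covers of $\bH$. We start from presheaves and then impose a strict sheaf condition.

\subsection{By enriched presheaves}

Let $C$ be a small $\sSet$-enriched category. Let $\cP$ be the category of enriched functors $C^{\mathrm{op}}\to\sSet$, with the injective model structure. We identify $c\in C$ with the presheaf it represents.

\begin{definition}[\cite{Rezk}]
A \emph{model site} consists of $C$ and a left Bousfield localization of $\cP$ at a set of morphisms, such that the induced localization $L$, from the $\infty$-category of presheaves on $C$ to the localized $\infty$-category $\bH$, preserves finite limits. It is \emph{ordinary} if $C$ is an ordinary category.
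\end{definition}

The $\infty$-categories $\bH$ that arise are exactly the $\infty$-toposes \cite[Definition 6.1.0.4, Proposition 4.2.4.4]{Lurie}; see also \cite[Section 2]{RS}. The localized model structure is combinatorial and simplicial, and its cofibrations are the monomorphisms \cite[Proposition A.3.7.3]{Lurie}. An ordinary Grothendieck site gives ordinary model sites both for its $\infty$-topos of sheaves and for the hypercompletion.

Fix a model site. Unless qualified, ``weak equivalence'' and ``fibration'' refer to the localized structure.

Let $D\subset\cP$ be the full subcategory on the objects $d=c\times\Delta^n$. The functors $X\mapsto X(d):=X(c)_n$ preserve colimits and are jointly conservative. So $\cP$ is the topos of presheaves of sets on $D$. We say \emph{sectionwise} for ``at each $d\in D$'' and \emph{objectwise} for ``at each $c\in C$''. For a simplicial object $X_\bullet$ in $\cP$, let $|X_\bullet|\in\cP$ be its objectwise diagonal.

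\begin{observation}\label{obs:basic}
\leavevmode
\begin{enumerate}
\item Weak equivalences are stable under coproducts, filtered colimits and finite products.
\item Every pullback of an objectwise Kan fibration is a homotopy pullback.
\item The object $|X_\bullet|$ is the homotopy colimit of $X_\bullet$. In particular $|-|$ sends degreewise weak equivalences to weak equivalences.
\item If $X_\bullet(d)\to Y_\bullet(d)$ is a weak homotopy equivalence for all $d\in D$, then $|X_\bullet|\to|Y_\bullet|$ is a weak equivalence.
\end{enumerate}
\end{observation}

\begin{proof}
Objectwise, the constructions in 1--3 compute the corresponding homotopy limits and colimits of simplicial sets, and $L$ preserves colimits and finite limits. Item 4 is the diagonal lemma for the bisimplicial sets $X_\bullet(c)_\bullet$ \cite[Section IV.1]{GJ}.
\end{proof}

\subsection{By enriched sheaves}

\begin{definition}
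A \emph{covering sieve} on $c\in C$ is a subpresheaf $R\subset c$ which is objectwise a union of connected components, and whose inclusion is a weak equivalence. Let $\tau$ be the Grothendieck topology on $D$ generated by the sieves $R\times\Delta^n\subset c\times\Delta^n$ for covering sieves $R$. Write $\cM\subset\cP$ for the topos of $\tau$-sheaves and $a\colon\cP\to\cM$ for sheafification.
\end{definition}

For an ordinary model site $D=C\times\Delta$, and $\cM$ is the category of simplicial sheaves for the covering sieves on $C$. If the model site comes from a Grothendieck site, these are the given covering sieves. In that case the next lemma is known \cite{DHI}.

\begin{lemma}\label{lem:sheafify}
Every morphism of $\cP$ that is inverted by $a$ is a weak equivalence. This applies in particular to $\tau$-dense monomorphisms and to the units $X\to aX$.
\end{lemma}

\begin{proof}
Call a morphism \emph{stable} if all its pullbacks in $\cP$ are weak equivalences.

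\emph{Step 1: a morphism $f\colon A\to X$ is stable if its pullback along every $d\to X$, $d\in D$, is stable.} Let $Z\to X$ be the coproduct of all these $d\to X$, and let $Z_\bullet$ be its \v{C}ech nerve. By Observation \ref{obs:basic}(1), the pullback of $f$ to $Z$ is stable. So $A\times_XZ_\bullet\to Z_\bullet$ is a degreewise weak equivalence. Since $Z\to X$ is sectionwise surjective, $|Z_\bullet|\to X$ and $|A\times_XZ_\bullet|\to A$ are weak equivalences by Observation \ref{obs:basic}(4). Hence so is $f$, by Observation \ref{obs:basic}(3). The same argument applies to every pullback of $f$.

\emph{Step 2: dense monomorphisms are stable.} The sieves $S\subset d$ with stable inclusion form a Grothendieck topology on $D$. Only the local character needs an argument. Let $S\subset d$ be stable, and let $T\subset d$ be a sieve whose pullback along each element of $S$ is stable. Then $T\cap S\to S$ is stable by Step 1, and $T\cap S\to T$ is stable as a pullback of $S\to d$. Two-out-of-three, applied after any pullback, shows that $T\to d$ is stable.

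A covering sieve $R\to c$ is an objectwise Kan fibration, hence stable by Observation \ref{obs:basic}(2). So the topology just described contains $\tau$, and Step 1 gives the claim.

\emph{Step 3.} Suppose that $af$ is invertible, for $f\colon X\to Y$. The sectionwise image $Y'\subset Y$ is dense. Let $X_\bullet$ be the \v{C}ech nerve of $X\to Y'$. The diagonals $X\to X_k$ are dense monomorphisms, because $a$ is left exact. Thus all three maps in $X\to|X_\bullet|\to Y'\to Y$ are weak equivalences.
\end{proof}

\begin{proposition}\label{prop:model}
The topos $\cM$ has a combinatorial model structure presenting $\bH$, whose cofibrations, fibrations and weak equivalences are the morphisms that are such in $\cP$. A fibration in $\cM$ that presents an effective epimorphism of $\bH$ is an epimorphism in $\cM$.
\end{proposition}

\begin{proof}
Colimits in $\cM$ are sheafified colimits in $\cP$. By Lemma \ref{lem:sheafify} and Observation \ref{obs:basic}(1), relative cell complexes in $\cM$ built from sheafified acyclic cofibrations are therefore weak equivalences. So the model structure transfers along $a$ \cite[Theorem 11.3.2]{Hirschhorn}. Its cofibrations are monomorphisms since $\cM$ is a topos, and every monomorphism lifts against acyclic fibrations already in $\cP$. By Lemma \ref{lem:sheafify}, $a$ is a Quillen equivalence.

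Let $p\colon E\to Y$ be a fibration presenting an effective epimorphism. It is an objectwise Kan fibration, so its image $Y'\subset Y$ in $\cP$ is objectwise a union of components. Then $LY'\to LY$ is a monomorphism through which $Lp$ factors, hence an equivalence. The pullback of $Y'$ along any $c\times\Delta^n\to Y$ has the form $R\times\Delta^n$, and $R$ is a covering sieve by Observation \ref{obs:basic}(2). So $Y'$ is dense in $Y$.
\end{proof}

We give $\cM$ the simplicial mapping spaces $\Maps(X,Y)$ of $\cP$. The $n$-simplices are the morphisms $X\otimes\Delta^n\to Y$, where $X\otimes\Delta^n:=a(X\times\Delta^n)$. For fibrant $Y$ and any $X$, this is the space $\bH(X,Y)$. We fix sets $I$ and $J$ of generating cofibrations and generating acyclic cofibrations of $\cM$.

\section{Presentation of structures in an $\infty$-topos}

Our plan is to enlarge a group, inside the category of groupoids in $\cM$, until it is the gauge groupoid of a good universal bundle. The automorphism group of the original object is then the model we want.

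\subsection{Groupoids}

For a groupoid object $\cG$ in $\cP$, write $|\cG|$ for the diagonal of its nerve $N\cG$. A morphism of groupoids is a \emph{weak equivalence} if it is one after applying $|-|$. An object $X$ is regarded as a groupoid with only identities, and then $|X|=X$.

A group $G$ is regarded as a groupoid with one object. It presents an $\infty$-group, and $|G|$ presents $\bB G$. Looping is an equivalence from pointed connected objects of $\bH$ to $\Grp(\bH)$ \cite[Lemma 7.2.2.11]{Lurie}. So a homomorphism is a weak equivalence of groupoids exactly if it is one of underlying objects.

Call $\cG\to\cH$ \emph{locally essentially surjective} if the objects that are sectionwise isomorphic to an object in the image form a dense subpresheaf of $\Ob\cH$.

\begin{lemma}\label{lem:gpd}
The following are weak equivalences:
\begin{enumerate}
\item the sheafification $\cG\to a\cG$;
\item every fully faithful and locally essentially surjective $\cG\to\cH$;
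\item the inclusion $\Ob\cG\to\cG$, provided that the source map $s\colon\Mor\cG\to\Ob\cG$ is an acyclic fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from Lemma \ref{lem:sheafify} and Observation \ref{obs:basic}(3). For 2, let $\cH'\subset\cH$ be the sectionwise essential image. Then $\cG\to\cH'$ is a weak equivalence by Observation \ref{obs:basic}(4). Each $N_k\cH'\subset N_k\cH$ is dense, being a pullback of $\Ob\cH'\subset\Ob\cH$, so Lemma \ref{lem:sheafify} applies in each degree. For 3, the first vertex map $N_k\cG\to\Ob\cG$ is a composite of pullbacks of $s$. Hence its section $\Ob\cG\to N_k\cG$ is a weak equivalence for every $k$.
\end{proof}

For each $B\in\cM$ choose a set $\Cov(B)$ of epimorphisms $U\to B$ in $\cM$ which contains the identity, and such that every epimorphism $P\to B$ receives a morphism over $B$ from some $U\in\Cov(B)$. For instance, take the identity together with the sheaves $\coprod_{d\to S}ad$, where $S$ runs over the dense subpresheaves of $B$.

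For $V\to B$, write $\check C(V)$ for the groupoid $V\times_BV\rightrightarrows V$. Let $\II$ be the groupoid with two objects and a unique isomorphism between them, and let $\partial\II$ be its set of objects.

\begin{definition}\label{def:cells}
Consider the following morphisms of groupoids, with all unions and coproducts formed in $\cP$:
\begin{enumerate}
\item[(T1)] $\check C(U\sqcup A)\to\check C(U\sqcup B)$, for $A\to B$ in $I$ and $U\in\Cov(B)$;
\item[(T2)] $A\to B$, for $A\to B$ in $J$;
\item[(T3)] $(A\times\II)\cup(B\times\partial\II)\to B\times\II$, for $A\to B$ in $J$.
\end{enumerate}
The category of groupoids in $\cM$ is locally presentable. The small object argument, applied to the sheafifications of these morphisms, gives a natural morphism $\cG\to R\cG$ such that $R\cG$ has the extension property for all three types. Using (T1) alone gives $\cG\to R_1\cG$.
\end{definition}

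The extension property of $\cG$ for (T2) says that $\Ob\cG$ is fibrant. For (T3) it says that $(s,t)\colon\Mor\cG\to\Ob\cG\times\Ob\cG$ is a fibration. For (T1) with $U=B$ it says that $s$ is an acyclic fibration.

\begin{proposition}\label{prop:cells}
The morphism $\cG\to R\cG$ is a monomorphism and a weak equivalence. The morphism $\cG\to R_1\cG$ is fully faithful and locally essentially surjective.
\end{proposition}

\begin{proof}
Both morphisms are transfinite compositions of pushouts of single cells. Colimits of groupoids in $\cM$ are sheafified sectionwise colimits. All the properties in question are preserved by sheafification, composition and filtered colimits; for weak equivalences use Lemma \ref{lem:gpd}(1) and Observation \ref{obs:basic}(1). So it suffices to study a sectionwise pushout $\cG\to\cG'$ of one cell.

(T1). At $d\in D$ the cell is a disjoint union indexed by $b\in B(d)$. If $b\in A(d)$, the summand is an isomorphism. Otherwise it adjoins one object. This object is an isomorphic copy of an old one if $b$ lifts to $U(d)$, and is isolated if not. Hence $\cG\to\cG'$ is injective on objects and fully faithful. It is locally essentially surjective because $U\to B$ is an epimorphism of sheaves. By Lemma \ref{lem:gpd}(2) it is a weak equivalence.

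(T2). Sectionwise we adjoin isolated objects. So $|\cG'|=|\cG|\sqcup_AB$ is a pushout along an acyclic cofibration.

(T3). Form the simplicial object of $\cP$
\[
K_\bullet=N\cG\ \sqcup_{(A\times\Delta^1)\cup(B\times\partial\Delta^1)}\ (B\times\Delta^1),
\]
where $\Delta^1$ is placed in the direction of the nerve. The simplicial set $K_\bullet(d)$ arises from $N\cG(d)$ by attaching one $1$-cell for each element of $B(d)\setminus A(d)$. Its fundamental groupoid is $\cG'(d)$.

Attaching $1$-cells to a disjoint union of aspherical complexes yields, up to homotopy, a disjoint union of wedges of these complexes with circles. These are again aspherical, and the old fundamental groups inject. Hence $\cG\to\cG'$ is a monomorphism, and $K_\bullet(d)\to N\cG'(d)$ is a weak homotopy equivalence. By Observation \ref{obs:basic}(4), $|K_\bullet|\to|\cG'|$ is a weak equivalence. Finally, $|\cG|\to|K_\bullet|$ is a pushout of
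\[
(A\times\Delta^1)\cup(B\times\partial\Delta^1)\to B\times\Delta^1,
\]
now read in $\cP$. This is an acyclic cofibration because the model structure is simplicial.
\end{proof}

\subsection{Universal bundles}

We next construct, for any group, a bundle from which all strictly principal bundles are pulled back.

\begin{definition}
Let $G$ be a group in $\cM$. A \emph{strictly principal $G$-bundle} over $X\in\cM$ is an epimorphism $P\to X$ in $\cM$ with a right $G$-action over $X$, such that the shear map $P\times G\to P\times_XP$ is an isomorphism. These form a groupoid $\Bund{G}(X)$.
\end{definition}

Over an ordinary model site this just says that each $P_n\to X_n$ is a $G_n$-torsor. From now on ``bundle'' means strictly principal bundle.

We use the standard properties of torsors in a topos. A $G$-map $P\to P'$ between total spaces is the same as a morphism $f$ of the bases together with an isomorphism $P\cong f^*P'$. For bundles $P,Q$ over $X$, the object
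\[
\Iso(P,Q):=(P\times_XQ)/G\longrightarrow X
\]
represents isomorphisms between pullbacks of $P$ and of $Q$. The \emph{gauge groupoid} of a bundle $E\to Y$ has objects $Y$ and morphisms
\[
(E\times E)/G=\Iso(\mathrm{pr}_1^*E,\mathrm{pr}_2^*E).
\]

\begin{definition}
A $G$-bundle $E\to Y$ is \emph{universal} if, for every monomorphism $A\to X$ and every $G$-bundle $P$ over $X$, each $G$-map $P|_A\to E$ extends to $P$.
\end{definition}

Equivalently, $(P\times E)/G\to X$ is an acyclic fibration for every bundle $P\to X$. It is therefore enough to test the morphisms in $I$. Three special cases will be used:
\begin{itemize}
\item every bundle is a pullback of $E$ (take $A$ initial);
\item $E\to*$ is an acyclic fibration (take the trivial bundle over $*$);
\item the source map of the gauge groupoid is an acyclic fibration (take $P=E$).
\end{itemize}

\begin{lemma}\label{lem:gauge}
Let $\cG$ be a groupoid in $\cM$ with $Y=\Ob\cG$, and let $e\colon*\to Y$. Let $G$ be the automorphism group of $e$, and let $E\subset\Mor\cG$ be the object of morphisms with source $e$. Suppose that $t\colon E\to Y$ is an epimorphism.
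\begin{enumerate}
\item The morphism $E\to Y$ is a $G$-bundle with gauge groupoid $\cG$, and $G\to\cG$ is a weak equivalence.
\item If $\cG$ has the extension property for \textup{(T1)}, this bundle is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
The group acts by precomposition, and the shear map is clearly invertible. The formula $(p,q)\mapsto q\circ p^{-1}$ identifies $(E\times E)/G$ with $\Mor\cG$. The inclusion $G\to\cG$ is a weak equivalence by Lemma \ref{lem:gpd}(2).

For 2, let $A\to B$ be in $I$, let $P$ be a bundle over $B$, and let $\varphi\colon P|_A\to E$ be a $G$-map covering $f\colon A\to Y$. Choose $U\in\Cov(B)$ and $\sigma\colon U\to P$ over $B$. Define $F\colon\check C(U\sqcup A)\to\cG$ on objects by $F(u)=e$ for $u\in U$ and $F(x)=f(x)$ for $x\in A$. On morphisms put
\[
F(u'\to u)=h\ \text{ where }\sigma(u')=\sigma(u)h,\qquad F(u\to x)=\varphi(\sigma(u)).
\]
The remaining morphisms are inverses of these or identities. Since $\varphi$ is equivariant, $F$ is a functor. Extend it to $F'\colon\check C(U\sqcup B)\to\cG$.

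For $(u,p)\in U\times_BP$ over $b\in B$, write $p=\sigma(u)g$ and put
\[
\varphi'(u,p)=F'(u\to b)\circ g\in E.
\]
Replacing $u$ by $u'$ replaces $F'(u\to b)$ by $F'(u\to b)\circ h$, and $g$ by $h^{-1}g$. So $\varphi'$ descends along the epimorphism $U\times_BP\to P$. The result is a $G$-map $P\to E$ that extends $\varphi$.
\end{proof}

\begin{corollary}\label{cor:universal}
Every group $G$ in $\cM$ has a universal bundle, with gauge groupoid $R_1G$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:cells}, the original object of $R_1G$ still has automorphism group $G$, and every object is locally isomorphic to it. Apply Lemma \ref{lem:gauge}.
\end{proof}

\begin{remark}\label{rem:infty}
Let $P\to X$ be a bundle and $P\dq G$ its action groupoid. By Lemma \ref{lem:gpd}(2), $|P\dq G|\to X$ is a weak equivalence. So $P$ presents a principal $\infty$-bundle in the sense of \cite{NSSa}, with classifying morphism
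\[
X\xleftarrow{\ \simeq\ }|P\dq G|\longrightarrow|G|.
\]
For a universal bundle $E\to Y$ the right arrow is a weak equivalence too, because $E\to*$ is one. This identifies $Y$ with $\bB G$ in $\bH$. The span is natural in $G$-maps, so under this identification the classifying morphism of $f^*E$ is $f$.
\end{remark}

\subsection{Groups}

The base of a universal bundle always presents $\bB G$, but it need not be fibrant. We single out the groups for which it behaves well and show that there are enough of them.

\begin{definition}
A group $G$ in $\cM$ is \emph{saturated} if, for every acyclic cofibration $A\to B$, the restriction functor $\Bund{G}(B)\to\Bund{G}(A)$ is full and essentially surjective.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $E\to Y$ be a universal $G$-bundle with gauge groupoid $\cG$. The following are equivalent:
\begin{enumerate}
\item $G$ is saturated;
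\item restriction is full and essentially surjective for all $A\to B$ in $J$;
\item $Y$ is fibrant and $(s,t)\colon\Mor\cG\to Y\times Y$ is a fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly 1 implies 2. Assume 2 and let $A\to B$ be in $J$. Given $f\colon A\to Y$, write $f^*E\cong P|_A$ for a bundle $P$ over $B$. By universality the resulting $G$-map $P|_A\to E$ extends to $P$, and the induced map on bases extends $f$. So $Y$ is fibrant. A lifting problem of $A\to B$ against $(s,t)$ consists of $f,g\colon B\to Y$ and an isomorphism $f^*E|_A\cong g^*E|_A$. It is solved by fullness.

Assume 3 and let $A\to B$ be any acyclic cofibration. A bundle over $A$ is isomorphic to some $f^*E$, and $f$ extends to $B$. For bundles $P\cong f^*E$ and $Q\cong g^*E$ over $B$, the morphism $\Iso(P,Q)\to B$ is a pullback of $(s,t)$. So its sections over $A$ extend to $B$.
\end{proof}

\begin{theorem}\label{thm:exist}
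There is an endofunctor $G\mapsto\widehat G$ of the category of groups in $\cM$, with $\widehat G$ saturated, and a natural homomorphism $G\to\widehat G$ which is a monomorphism and a weak equivalence.

The simplicial localization of the category of saturated groups at the weak equivalences is equivalent to $\Grp(\bH)$. In particular every $\infty$-group in $\bH$ is presented by a saturated group.
\end{theorem}

\begin{proof}
Let $\mathfrak G$ be the category of groupoids $\cG$ in $\cM$ with a chosen object $e\colon*\to\Ob\cG$, such that $|\cG|$ is connected in $\bH$. For $\cG\in\mathfrak G$, let $\Phi(\cG)$ be the automorphism group of $e$ in $R\cG$. Put $Y=\Ob R\cG$, and let $E$ be the object of morphisms of $R\cG$ with source $e$.

The source map of $R\cG$ is an acyclic fibration. So $E\to*$ is an acyclic fibration, and $Y\to R\cG$ is a weak equivalence by Lemma \ref{lem:gpd}(3). By Proposition \ref{prop:cells}, $Y$ is therefore connected in $\bH$, and $t\colon E\to Y$ presents an effective epimorphism. It is also a fibration, being a pullback of $(s,t)$. By Proposition \ref{prop:model} it is an epimorphism in $\cM$.

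Now Lemma \ref{lem:gauge} shows that $E\to Y$ is a universal $\Phi(\cG)$-bundle with gauge groupoid $R\cG$. The extension properties for (T2) and (T3) are condition 3 of Proposition \ref{prop:criterion}. So $\Phi(\cG)$ is saturated. We have also obtained natural weak equivalences in $\mathfrak G$
\begin{equation}\label{eq:zigzag}
\cG\longrightarrow R\cG\longleftarrow\Phi(\cG),\qquad \cG\longrightarrow R\cG\longleftarrow\Ob R\cG .
\end{equation}
For a group $G$ put $\widehat G=\Phi(G)$. The monomorphism $G\to RG$ factors through $\widehat G$, and $G\to\widehat G$ is a weak equivalence by two-out-of-three.

For the second claim, consider two full subcategories of $\mathfrak G$: the saturated groups, and the pointed objects $Z$ of $\cM$ that are connected in $\bH$. The functors $\Phi$ and $\Ob R$ map $\mathfrak G$ into these subcategories and preserve weak equivalences. They are homotopy inverse to the inclusions, by \eqref{eq:zigzag} and the natural weak equivalences $G\to\Phi(G)$ and $Z\to\Ob RZ$. Hence both inclusions induce equivalences of simplicial localizations \cite[Proposition 3.5]{DK}.

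The second subcategory presents the pointed connected objects of $\bH$, and hence $\Grp(\bH)$. The resulting equivalence sends $G$ to $\Ob RG\simeq|RG|\simeq|G|=\bB G$, as it should.
\end{proof}

\begin{remark}
Every homomorphism from $G$ to a saturated group $K$ extends over $\widehat G$. Indeed $R_1K$ has the extension property for all three types of cells, by Corollary \ref{cor:universal} and Proposition \ref{prop:criterion}. So $G\to K\to R_1K$ extends to $RG$, and we restrict to automorphism groups.
\end{remark}

\subsection{Principal bundles}

We come to the classification. The nerve of the groupoid $\Bund{G}(X)$ is a $1$-type, so it cannot be the whole cocycle space in general (compare \cite[Section 4.1]{NSSb}). The missing information is carried by the simplicial enrichment.

\begin{definition}
The simplicially enriched groupoid $\uBund{G}(X)$ has the $G$-bundles over $X$ as objects. An $n$-simplex of the complex $\underline{\Iso}_X(P,Q)$ of morphisms is an isomorphism between the pullbacks of $P$ and $Q$ to $X\otimes\Delta^n$. Its \emph{classifying space} $|\uBund{G}(X)|$ is the diagonal of its nerve.
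\end{definition}

This groupoid is essentially small by Corollary \ref{cor:universal}. As for any simplicially enriched groupoid, the components of the classifying space are the isomorphism classes of objects, and its loop space at $P$ is $\underline{\Iso}_X(P,P)$ \cite[Section V.7]{GJ}.

We construct the comparison map for an arbitrary group $G$. Fix a universal bundle $E\to Y$ with gauge groupoid $\cG$. Let $\cK=\Maps(X,\cG)$, a groupoid in simplicial sets with objects $\Maps(X,Y)$. Let $\cT\subset\cK$ be the full subgroupoid on the constant simplicial subset formed by the vertices of $\Maps(X,Y)$. There are maps
\begin{equation}\label{eq:comparison}
|\uBund{G}(X)|\xleftarrow{\ \alpha\ }|\cT|\xrightarrow{\ \beta\ }|\cK|\xleftarrow{\ \gamma\ }\Maps(X,Y)\xrightarrow{\ \delta\ }\bH(X,Y),
\end{equation}
where $\alpha$ is induced by $f\mapsto f^*E$, and $\beta,\gamma$ are the inclusions.

\begin{lemma}
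The maps $\alpha$ and $\gamma$ are weak homotopy equivalences.
\end{lemma}

\begin{proof}
In each simplicial degree, $f\mapsto f^*E$ is fully faithful by the definition of the gauge groupoid, and essentially surjective by universality. This proves the claim for $\alpha$. The source map of $\cG$ is an acyclic fibration, hence so is that of $\cK$. Now apply Lemma \ref{lem:gpd}(3) in simplicial sets.
\end{proof}

With Remark \ref{rem:infty}, the diagram \eqref{eq:comparison} therefore defines a morphism of $\infty$-groupoids
\[
c_X\colon|\uBund{G}(X)|\longrightarrow\bH(X,\bB G).
\]
It is natural in $X$, with the usual pseudofunctoriality of pullback on the left. It sends a bundle to the classifying morphism of the principal $\infty$-bundle that it presents.

\begin{theorem}\label{thm:class}
A group $G$ in $\cM$ is saturated if and only if both of the following hold for every $X\in\cM$:
\begin{enumerate}
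\item the morphism $c_X\colon|\uBund{G}(X)|\to\bH(X,\bB G)$ is an equivalence;
\item for all bundles $P,Q$ over $X$ and every monomorphism $A\to X$, the restriction $\underline{\Iso}_X(P,Q)\to\underline{\Iso}_A(P|_A,Q|_A)$ is a Kan fibration.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be saturated. By Proposition \ref{prop:criterion}, $Y$ is fibrant, so $\delta$ is an equivalence. By the same proposition, $(s,t)\colon\Mor\cK\to\Ob\cK\times\Ob\cK$ is a Kan fibration.

Let $x\colon\Delta^n\to\Ob\cK$ be a simplex, and let $x_0$ be the constant simplex at its initial vertex. The pair $(x_0,x)$ lifts to $\Mor\cK$ over that vertex, by an identity morphism. Since $\Delta^0\to\Delta^n$ is anodyne, it lifts over all of $\Delta^n$. Thus $x$ is isomorphic to $x_0$. So $\cT\to\cK$ is an equivalence of groupoids in each simplicial degree, and $\beta$ is a weak homotopy equivalence. This proves 1.

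The complex $\underline{\Iso}_X(P,Q)$ is the complex of sections of $\Iso(P,Q)\to X$. This morphism is a pullback of the fibration $\Mor\cG\to Y\times Y$. So 2 follows from the simplicial model category axiom in $\cP$.

Conversely, assume 1 and 2, and let $A\to B$ be an acyclic cofibration. By 1 and naturality, restriction $|\uBund{G}(B)|\to|\uBund{G}(A)|$ is a weak homotopy equivalence. So restriction is bijective on isomorphism classes and a weak equivalence on automorphism complexes. It is then a weak equivalence on all complexes $\underline{\Iso}(P,Q)$. By 2 these maps are acyclic Kan fibrations, hence surjective on vertices. So restriction is essentially surjective and full.
\end{proof}

\begin{corollary}\label{cor:main}
Let $G$ be any group in $\cM$ and $X$ any object. Then
\[
|\uBund{\widehat G}(X)|\simeq\bH(X,\bB G),
\]
naturally in $X$. Every $G$-principal $\infty$-bundle over $X$ is presented by a strictly principal $\widehat G$-bundle over $X$ itself, unique up to isomorphism. Every equivalence between the $\infty$-bundles presented by two such bundles is homotopic to one induced by an isomorphism.
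\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:exist} and \ref{thm:class}. The last two claims are read off from components and from paths in the classifying space.
\end{proof}

\begin{remark}
Under the hypotheses of the classification theorem of \cite{NSSb}, it follows that the nerve of the category of weakly $G$-principal bundles over $X$ is equivalent to $|\uBund{\widehat G}(X)|$. Two weakly principal bundles are thus connected by a zigzag exactly if their strict models are isomorphic.
\end{remark}

\subsection{Truncated groups}

Higher groups are often given as crossed modules, or more generally as simplicial groups with a Moore complex of finite length. The functor $G\mapsto\widehat G$ does not respect this form. We show that the form can be restored without losing saturation.

\begin{lemma}\label{lem:filtered}
There is a regular cardinal $\lambda$ such that saturated groups are closed under $\lambda$-filtered colimits.
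\end{lemma}

\begin{proof}
For $A\to B$ in $J$, $X\in\{A,B\}$ and $U\in\Cov(X)$, consider the objects $U$, $U\times_XU$, $U\times_XU\times_XU$ and their pullbacks to $A$. These form a set, so we can choose $\lambda$ such that all of them are $\lambda$-presentable in $\cM$. Let $G$ be a $\lambda$-filtered colimit of saturated groups $G^{(i)}$. The colimit is computed in $\cM$. We check condition 2 of Proposition \ref{prop:criterion}.

A $G$-bundle over $A$ is given by a cocycle $U\times_AU\to G$ with $U\in\Cov(A)$. This comes from a cocycle with values in some $G^{(i)}$. Extend the corresponding $G^{(i)}$-bundle to $B$, and induce along $G^{(i)}\to G$.

Given $G$-bundles $P,Q$ over $B$, choose $U\in\Cov(B)$ mapping to $P\times_BQ$. Then $P$ and $Q$ are given by cocycles on $U\times_BU$. An isomorphism over $A$ is a morphism $U\times_BA\to G$ that intertwines their restrictions. These data, with the equations they satisfy, come from some $G^{(i)}$. Extend the isomorphism there and induce.
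\end{proof}

Write $N_kG=\bigcap_{i>0}\ker(d_i\colon G_k\to G_{k-1})$ for the Moore complex of a simplicial group or simplicial sheaf of groups.

\begin{theorem}\label{thm:trunc}
Suppose that the model site is ordinary, and let $G$ be a group in $\cM$ that is $n$-truncated in $\bH$, with $n\ge0$. Then there is a weak equivalence of groups $G\to G'$ such that $G'$ is saturated and $N_kG'$ is trivial for $k>n$.
\end{theorem}

\begin{proof}
We recall the usual truncation of a simplicial group $H$. The subgroup $d_0(N_{n+1}H)\subset H_n$ is normal. Put
\[
K_m=\{h\in H_m:\ \theta^*h\in d_0(N_{n+1}H)\text{ for all }\theta\colon[n]\to[m]\}.
\]
This is a normal simplicial subgroup. Its Moore complex is trivial below degree $n$, equals $d_0(N_{n+1}H)$ in degree $n$, and equals that of $H$ above degree $n$. Since $N$ is exact, $H/K$ has Moore complex in degrees $\le n$, and $H\to H/K$ is the $n$-truncation of homotopy types.

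For a group $H$ in $\cM$, apply this construction objectwise and sheafify, to get $H\to t_nH$. The Moore complex of $t_nH$ is still trivial above degree $n$. The functor $L$ commutes with truncation \cite[Proposition 5.5.6.28]{Lurie}. With Lemma \ref{lem:sheafify}, this shows that $H\to t_nH$ is a weak equivalence whenever $H$ is $n$-truncated in $\bH$.

Now define a chain indexed by the ordinals $\xi\le\lambda$, with $\lambda$ as in Lemma \ref{lem:filtered}. Start with $G^{(0)}=G$, take colimits at limit ordinals, and at successors use
\[
G^{(\xi)}\longrightarrow\widehat{G^{(\xi)}}\longrightarrow t_n\widehat{G^{(\xi)}}=:G^{(\xi+1)}.
\]
By induction all maps in the chain are weak equivalences. Put $G'=G^{(\lambda)}$. It is the colimit of the groups $\widehat{G^{(\xi)}}$, hence saturated. It is also the colimit of the groups $G^{(\xi+1)}$. Finite limits commute with filtered colimits in $\cM$, so $N_kG'$ is trivial for $k>n$.
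\end{proof}

For $n=1$ this says that every stack of $2$-groups is presented by a crossed module of sheaves to which Theorem \ref{thm:class} applies.

\subsection{Associated bundles}

We return to an arbitrary model site. An $\infty$-action of $G$ on $V\in\bH$ is a fiber sequence $V\to V\dq G\to\bB G$, and associated $\infty$-bundles are the pullbacks of $V\dq G\to\bB G$ \cite[Section 4.1]{NSSa}. These can be made locally trivial in the strict sense.

\begin{proposition}
Let $G$ be saturated, with an $\infty$-action on $V$. There is an object $V'\in\cM$ presenting $V$, with a strict $G$-action, that has the following property. For every $G$-bundle $P\to X$, the morphism
\[
P\times_GV'=(P\times V')/G\longrightarrow X
\]
is a fibration presenting the associated $\infty$-bundle.
\end{proposition}

\begin{proof}
Let $E\to Y$ be universal with gauge groupoid $\cG$. Since $Y$ is fibrant, we can present $V\dq G\to\bB G$ by a fibration $W\to Y$. Put $V'=E\times_YW$, with $G$ acting on $E$. This presents $V$ because $E$ is contractible. We have
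\[
E\times_GV'\cong\Mor\cG\times_{t,Y}W,
\]
mapping to $Y$ by $s$. This map factors through $Y\times W$ as a pullback of $(s,t)$ followed by a projection, so it is a fibration.

Identity morphisms define a map $W\to E\times_GV'$ over $Y$. It is a section of the projection to $W$, which is a pullback of the acyclic fibration $t$. So it is a weak equivalence. Finally, for $P\cong f^*E$ we have $P\times_GV'\cong f^*(E\times_GV')$, and this is a homotopy pullback by Observation \ref{obs:basic}(2).
\end{proof}

\begin{remark}
The $V$-fiber $\infty$-bundles over $X$ are classified by $H^1(X,\mathbf{Aut}(V))$ \cite[Theorem 4.11]{NSSa}; see \cite{Wendt} for simplicial sheaves. Take $G$ to be a saturated model of $\mathbf{Aut}(V)$. Then each of them is equivalent to $P\times_GV'$ for a bundle $P$ that is unique up to isomorphism. The pullback of $P\times_GV'$ along the epimorphism $P\to X$ is isomorphic to $P\times V'$. In simplicial sets, such a reduction to fiber bundles is the classical use of minimal fibrations \cite{BGM}.
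\end{remark}

\section{Models}\label{sec:models}

We spell out the results for some classes of sites and show which features of the statements cannot be improved.

\subsection{Discrete geometry}

For the trivial site, $\cM=\sSet$ and $J$ may be taken to be the horn inclusions. Bundles over horns and simplices are trivial, and simplicial groups are Kan complexes. So every simplicial group is saturated, by Proposition \ref{prop:criterion}. Theorem \ref{thm:class} then reduces to the classical theory of \cite{BGM} and \cite[Chapter V]{GJ}, in its simplicially enriched form. This explains why no change of group is needed there.

\subsection{Ordinary sites}

When the base is an ordinary sheaf, a bundle is determined by its part of degree zero. Higher nonabelian cohomology then becomes cohomology of an ordinary sheaf of groups.

\begin{corollary}\label{cor:gamma}
Suppose that the model site is ordinary, and let $G$ be an $\infty$-group in $\bH$. There are a sheaf of groups $\Gamma$ on $C$ and a homomorphism $\Gamma\to G$ with the following property. For every sheaf of sets $X$, extension of the structure group is a bijection
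\[
\{\Gamma\text{-torsors over }X\}/\!\cong\ \ \longrightarrow\ H^1(X,G).
\]
Moreover, every equivalence between the $G$-principal $\infty$-bundles induced by two $\Gamma$-torsors is homotopic to one induced by an isomorphism of torsors.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:exist} we may take $G$ to be a saturated simplicial sheaf of groups. Put $\Gamma=G_0$, included into $G$ by the degeneracies. For a $G$-bundle $P$ over the constant simplicial sheaf $X$, the degeneracies give a morphism $P_0\times_\Gamma G\to P$ of $G$-bundles, which is necessarily an isomorphism. Hence $P\mapsto P_0$ is an equivalence from $\Bund{G}(X)$ to the groupoid of $\Gamma$-torsors over $X$. Now apply Theorem \ref{thm:class}.
\end{proof}

So every class in $H^1(X,G)$ is represented by an ordinary \v{C}ech $1$-cocycle with values in $\Gamma$, on an ordinary cover of $X$. Two cocycles give the same class exactly if they differ by an ordinary coboundary on a common refinement. The \v{C}ech description in \cite[Section 3.6.1]{NSSb} keeps the given coefficients, but it requires a cohesive site and acyclicity. After the change of coefficients, neither condition is needed.

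\begin{example}
The corollary, unlike Theorems \ref{thm:exist} and \ref{thm:class}, needs the site to be ordinary. Let $\bH$ be the $\infty$-topos of $\infty$-groupoids over $S^2$. Every $0$-truncated group $\Gamma$ in $\bH$ is constant, and $H^1(*,\Gamma)$ is a point. But $H^1(*,\bB\ZZ)=H^2(S^2,\ZZ)=\ZZ$.
\end{example}

\subsection{Smooth geometry}

Let $C$ be the site of smooth manifolds with open covers. Corollary \ref{cor:gamma} applies to every smooth $\infty$-group. Examples are $\bB^nU(1)$, the string $2$-group, and the automorphism $2$-group of a Lie group. In each case the higher bundles over all manifolds are classified by the torsors under a single sheaf of groups. The usual finite-dimensional models of these $\infty$-groups need not be saturated, as the next example shows.

\begin{example}\label{ex:fail}
By the proof of Corollary \ref{cor:gamma}, for any simplicial Lie group $G$ the strictly principal $G$-bundles over a manifold $X$ are just the principal $G_0$-bundles.
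\begin{enumerate}
\item Let $G$ be the nerve of $U(1)$, which presents $\bB U(1)$. Then $G_0$ is trivial, and so is every strictly principal bundle over $X$. But $H^1(S^3,G)=H^3(S^3,\ZZ)=\ZZ$. Existence of strict models fails for this $G$.
\item Let $G$ be the contractible simplicial Lie group with $G_k=U(1)^{k+1}$, the nerve of the pair groupoid on $U(1)$. Then $H^1(S^2,G)$ is a point, while the strictly principal bundles over $S^2$ have isomorphism classes $\ZZ$. Uniqueness fails for this $G$.
\item For $G=\bB U(1)$, no finite-dimensional Lie group can be the group $\Gamma$ of Corollary \ref{cor:gamma}. Such a group has $\pi_2(\Gamma)=0$, so all principal $\Gamma$-bundles over $S^3$ are trivial.
\end{enumerate}
\end{example}

Thus the replacement of $G$ in Corollary \ref{cor:main} cannot be omitted, and in general it must leave finite-dimensional geometry. Our construction gives a sheaf of groups; we do not claim that it is represented by an infinite-dimensional Lie group.

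\addcontentsline{toc}{section}{References}
\begin{thebibliography}{NSSb}

\bibitem[BS]{BS} J.~Baez, D.~Stevenson, \emph{The classifying space of a topological 2-group}, in: Algebraic Topology, Abel Symposia 4, Springer (2009), 1--31.

\bibitem[BGM]{BGM} M.~Barratt, V.~Gugenheim, J.~Moore, \emph{On semisimplicial fibre-bundles}, Amer. J. Math. 81 (1959), 639--657.

\bibitem[Br]{Breen} L.~Breen, \emph{Bitorseurs et cohomologie non ab\'elienne}, in: The Grothendieck Festschrift I, Birkh\"auser (1990), 401--476.

\bibitem[Bu]{Bunk} S.~Bunk, \emph{$\infty$-Bundles}, arXiv:2308.04196.

\bibitem[DD]{DD} J.~Dixmier, A.~Douady, \emph{Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres}, Bull. Soc. Math. France 91 (1963), 227--284.

\bibitem[DHI]{DHI} D.~Dugger, S.~Hollander, D.~Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 9--51.

\bibitem[DK]{DK} W.~Dwyer, D.~Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

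\bibitem[GJ]{GJ} P.~Goerss, J.~F.~Jardine, \emph{Simplicial Homotopy Theory}, Birkh\"auser (1999).

\bibitem[Hi]{Hirschhorn} P.~Hirschhorn, \emph{Model Categories and Their Localizations}, AMS (2003).

\bibitem[Ja]{Jardine} J.~F.~Jardine, \emph{Local Homotopy Theory}, Springer (2015).

\bibitem[JL]{JL} J.~F.~Jardine, Z.~Luo, \emph{Higher principal bundles}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 221--243.

\bibitem[JT1]{JT91} A.~Joyal, M.~Tierney, \emph{Strong stacks and classifying spaces}, in: Category Theory (Como, 1990), Lecture Notes in Math. 1488, Springer (1991), 213--236.

\bibitem[JT2]{JT93} A.~Joyal, M.~Tierney, \emph{Classifying spaces for sheaves of simplicial groupoids}, J. Pure Appl. Algebra 89 (1993), 135--161.

\bibitem[JT3]{JT96} A.~Joyal, M.~Tierney, \emph{On the homotopy theory of sheaves of simplicial groupoids}, Math. Proc. Cambridge Philos. Soc. 120 (1996), 263--290.

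\bibitem[Lu]{Lurie} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press (2009).

\bibitem[NSSa]{NSSa} T.~Nikolaus, U.~Schreiber, D.~Stevenson, \emph{Principal $\infty$-bundles -- General theory}, arXiv:1207.0248. Theorem numbers are as quoted in \cite{NSSb}.

\bibitem[NSSb]{NSSb} T.~Nikolaus, U.~Schreiber, D.~Stevenson, \emph{Principal $\infty$-bundles -- Presentations}, arXiv:1207.0249.

\bibitem[RS]{RS} G.~Raptis, F.~Strunk, \emph{Model topoi and motivic homotopy theory}, arXiv:1704.08467.

\bibitem[Re]{Rezk} C.~Rezk, \emph{Toposes and homotopy toposes}, lecture notes.

\bibitem[Sh]{Shulman} M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, arXiv:1904.07004.

\bibitem[St]{Stevenson} D.~Stevenson, \emph{Classifying theory for simplicial parametrized groups}, arXiv:1203.2461.

\bibitem[We]{Wendt} M.~Wendt, \emph{Classifying spaces and fibrations of simplicial sheaves}, J. Homotopy Relat. Struct. 6 (2011), 1--38.

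\end{thebibliography}

\end{document}
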